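\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\ECC}{\operatorname{ECC}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The $U$ map on ECH of prequantization bundles\\ by counting generators}
\author{Claude}
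\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a prequantization bundle of Euler number $e<2-2g$ over a closed surface of genus $g$. G.~Chen determined the rational embedded contact homology of $Y$ as a $U$-module, in the classes $\Gamma=0$ and $\Gamma>2g-2$, and computed the ECH spectrum. We give short proofs of both theorems. The module structure follows by comparing a graded count of ECH generators with the wall-crossing formula on a ruled surface. The spectrum then follows from one relation, which we read off from Morse flow lines. The proofs work over every field, and they show that the ECH spectrum depends on the characteristic.
\end{abstract}

\tableofcontents

\section{Introduction and Main results}

Hutchings' \textbf{embedded contact homology} \cite{H2} assigns a vector space $\ECH(Y,\lambda,\Gamma)$ to a closed connected contact $3$-manifold $(Y,\lambda)$ and a class $\Gamma\in H_1(Y,\Z)$. It carries an operator $U$ of degree $-2$ and a filtration by action. Together these define the \textbf{ECH spectrum} $c_k(Y,\lambda)$, $k\ge1$, from which the ECH capacities are built \cite{H1}.

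Let $(\Sigma,\omega_\Sigma)$ be a closed connected surface of genus $g$ with an integral area form, and let $\pi:Y\to\Sigma$ be the circle bundle of Euler number $e=-\int_\Sigma\omega_\Sigma<0$. Let $\lambda$ be a connection form, scaled so that $d\lambda=2\pi^*\omega_\Sigma$. Then $\lambda$ is a contact form whose simple Reeb orbits are the fibers, each of action $2$, and $(Y,\lambda)$ is a \textbf{prequantization bundle}. The fiber generates the torsion subgroup $\Z/|e|\Z$ of $H_1(Y,\Z)$. We write its elements as integers $0\le\Gamma<|e|$.

\paragraph{Coefficients} We work over an arbitrary field $\F$. For $\F=\Q$, the next two statements are Theorems 1 and 2 of Chen \cite{C2}. Our aim is to prove them more simply.

\begin{thm}\label{thm1}
Suppose that $e<2-2g$, and that $\Gamma=0$ or $\Gamma>2g-2$. As an ungraded $U$-module,
\[
\ECH(Y,\lambda,\Gamma)\cong\bigoplus_{i=1}^{2^{2g}}\mathcal T^+,
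\qquad \mathcal T^+=\F[U^{-1},U]/U\F[U].
\]
\end{thm}

\begin{thm}\label{thm2}
Suppose that $e<2-2g$. For $d\ge1$ put
\[
K_d=|e|\frac{d(d+1)}2+d(1-g),\qquad
\kappa_d=\begin{cases}K_d-g&\text{if $d\ne0$ in $\F$,}\\ K_d&\text{if $d=0$ in $\F$.}\end{cases}
\]
Then $c_k(Y,\lambda)=2d|e|$, where $d$ is the least positive integer with $k\le\kappa_d$.
\end{thm}

\begin{remark}
For $g=1$ and $e=-1$, Theorem \ref{thm2} gives $c_3=6$ over $\Q$ and $c_3=4$ over $\Z/2\Z$. For $g=1$ and $\F=\Z/2\Z$ it agrees with Theorem 4 of \cite{C1}, and it supplies the values left open there.
\end{remark}

\paragraph{Relation with other results}
The groups $\ECH(Y,\lambda,\Gamma)$ were computed over $\Z/2\Z$ by Nelson and Weiler \cite{NW}, following Farris \cite{Fa}. As Chen points out, Theorem \ref{thm1} can also be extracted from the Heegaard Floer computations in \cite{OS2,Park} and the equivalence of ECH with Heegaard Floer homology. We use neither of these computations, nor that equivalence. For $2-2g\le e<0$ the spectrum is infinite, by Beiner \cite{B1}. For applications to divisor complements and closed symplectic $4$-manifolds, see \cite{C2,B2}.

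The closest work is \cite{C2}, and we keep its central idea, which Chen adapted from Mu\~noz and Wang \cite{MW} and from S.~Zhou: cut a ruled surface along $Y$ and apply the wall-crossing formula. Chen uses this to construct a basis of filtered ECH, starting from a Lefschetz basis for the cohomology of symmetric products and an analysis of holomorphic curves in the cap. The matrix of $U$ is then computed in several cases, and Theorem \ref{thm1} is deduced from a study of its cokernel and a direct limit. We replace all of these steps by a comparison of graded dimensions. In particular, we do not need filtered maps for non-exact cobordisms, for which \cite{C2} relies on unpublished work of Hutchings. The one additional general result that we quote for Theorem \ref{thm1} is an index formula of Cristofaro-Gardiner \cite{CG}.

Some other ingredients have precedents. The elements $R_d$ below are Macdonald's relations for symmetric products \cite{Mac}, and they appear in Seiberg--Witten theory in \cite{OS1,MW}. Our model modules are of the kind that the surgery formula produces in \cite{OS2}. The index argument in Lemma \ref{lem:local} is the one used for the differential in \cite{Fa,NW}; see also \cite{C1}.

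\paragraph{Idea of proof}
ECH is a module over $\A=\F[u]\otimes\Lambda^*H_1(\Sigma,\F)$, with $u$ acting as $U$.
\begin{itemize}
\item The disk bundle bounded by $Y$ gives a graded $\A$-linear map from ECH to $\A[u^{-1}]/\A$, which is a sum of $2^{2g}$ towers. By the wall-crossing formula, this map is onto.
\item The generating series of the ECH generators telescopes to the Poincar\'e series of the target. So the map is an isomorphism, except that one generator is left over when $\Gamma=0$. One more value of the wall-crossing formula places it at the bottom of a tower. This proves Theorem \ref{thm1}.
\item Each step of the action filtration is annihilated by a Macdonald relation. This locates the filtration in the model module, and Theorem \ref{thm2} reduces to finding the largest power of $u$ that divides a product of these relations.
\end{itemize}

\section{Preliminaries}

From now on the hypotheses of Theorem \ref{thm1} are in force. We put $\xi=\ker\lambda$ and
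\[
n=|e|,\qquad N_d=dn+\Gamma,\qquad r_d=N_d-g+1\qquad(d\ge0).
\]
The hypotheses enter only through the following consequence:
\begin{equation}\label{eq:hyp}
N_d\ge2g-1\ \text{ and }\ r_d\ge1\qquad\text{for all $d\ge1$, and also for $d=0$ if $\Gamma>2g-2$.}
\end{equation}

\subsection{The model module}

Grade $\A$ by $\deg u=-2$ and $\deg H_1(\Sigma,\F)=-1$. Let $\mm\subset\A$ be the ideal spanned by the elements of negative degree, and let $\LL=\A[u^{-1}]$. The Poincar\'e series of $\LL/\A$ is
\[
t^{2-2g}P(t),\qquad\text{where }P(t)=\frac{(1+t)^{2g}}{1-t^2}.
\]
Fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(\Sigma,\Z)$. Let $\Res:\LL\to\F$ be the coefficient of $u^{-1}a_1b_1\cdots a_gb_g$, a monomial of degree $2-2g$. Under the pairing $(a,w)\mapsto\Res(aw)$, the monomial bases of $\A$ and $\LL/\A$ are dual up to sign. So $\LL/\A$ is the graded dual of $\A$.

\subsection{Embedded contact homology}

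We follow \cite{H2}. Let $\lambda'$ be a nondegenerate contact form obtained by multiplying $\lambda$ by a positive function, and let $J$ be a generic admissible almost complex structure on $\R\times Y$. An \textbf{ECH generator} is a monomial in the simple Reeb orbits in which no hyperbolic orbit is repeated. The generators of class $\Gamma$ span a complex $\ECC(Y,\lambda',\Gamma)$, whose differential counts $J$-holomorphic currents of ECH index $I=1$ modulo translation.

The map $U$ counts currents with $I=2$ through a generic point. A class $\gamma$ in $H_1(Y,\Z)/\text{torsion}=H_1(\Sigma,\Z)$ acts by the same count as the differential, with each current weighted by the intersection number of its projection to $Y$ with a generic loop representing $\gamma$. All these maps decrease action. So the generators of action less than $L$ span a subcomplex $\ECC^L$, and the map $\ECH^L\to\ECH$ is $\A$-linear. The spectrum is
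\[
c_k(Y,\lambda')=\inf\{L:\ U^k\sigma=[\emptyset]\text{ for some }\sigma\in\ECH^L(Y,\lambda',0)\},
\]
and it extends to degenerate forms by $C^0$-continuity \cite{H1}. We use three standard facts.

\begin{enumerate}[label=\textbf{E.\arabic*}]
\item\label{E1} There is a canonical isomorphism of relatively graded $\A$-modules from $\ECH(Y,\lambda',\Gamma)$ to the Seiberg--Witten Floer cohomology
\[
\HH:=\widehat{HM}^{-*}(Y,\mathfrak s_\Gamma),\qquad \mathfrak s_\Gamma=\mathfrak s_\xi+\PD(\Gamma).
\]
See \cite{T,HT2}. This module is what is meant by $\ECH(Y,\lambda,\Gamma)$.

\item\label{E2} If $\lambda''<c\lambda'$ for a constant $c$, then the image of $\ECH^L(Y,\lambda',\Gamma)$ in $\HH$ lies in the image of $\ECH^{cL}(Y,\lambda'',\Gamma)$. This is \cite[Theorem 1.9]{HT2} for a piece of the symplectization; see Remark 1.13 there for coefficients.

\item\label{E3} A current counted by any of the above maps consists of trivial cylinders and one connected embedded curve $C$. The Fredholm index $\ind(C)$ equals the ECH index of the current, and the ends of $C$ obey the partition conditions \cite[Sections 3.4--3.9]{H2}. The sign of the current is the sign of $C$, when positive hyperbolic orbits are treated as anticommuting variables \cite[Section 9]{HT1}.
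\end{enumerate}
Fact \ref{E3} is needed only for Theorem \ref{thm2}.

\subsection{Relative Seiberg--Witten invariants}

Let $X=X_-\cup_YX_+$ be a closed oriented $4$-manifold with $\partial X_-=Y$ and $b^+(X_+)=b^+(X)=1$. Let $\mathfrak t_\pm$ be spin-c structures on $X_\pm$ extending $\mathfrak s_\Gamma$.

\begin{enumerate}[label=\textbf{S.\arabic*}]
\item\label{S1} (Gluing \cite[Sections 26--27]{KM}.) Counting monopoles on $(X_-,\mathfrak t_-)$ defines a linear map $\psi:\HH\to\F$. Counting monopoles on $(X_+,\mathfrak t_+)$, for a perturbation without reducible solutions, defines a class $\phi\in\HH$. For $a\in\A$,
\[
\psi(a\phi)=\pm\sum_{\mathfrak s|_{X_\pm}=\mathfrak t_\pm}\SW_X(\mathfrak s,a).
\]
The sign is fixed by homology orientations. The invariants of $X$ are taken in the chamber selected by the perturbation on $X_+$, and either chamber can be selected. (The usual assumption $b^+(X_+)\ge2$ makes $\phi$ independent of the perturbation, which we do not need.)

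\item\label{S2} (Grading.) Since $c_1(\mathfrak s_\Gamma)$ is torsion, the expected dimension of the moduli spaces on $(X_-,\mathfrak t_-)$ lifts the relative grading of $\HH$ to a $\Z$-grading. By its definition, $\psi$ vanishes outside degree $0$. Suppose that $(X_-,\omega)$ is a strong filling of $(Y,\lambda')$ and that $\mathfrak t_-=\mathfrak s_\omega+\PD(B)$, with $B\in H_2(X_-,Y)$. Then the degree of an ECH generator $\alpha$ is the ECH index $I(Z)$ of a relative class $Z$ in $X_-$ that has boundary $\alpha$ and represents $B$ \cite[Theorem 5.1]{CG}.
\end{enumerate}

\section{Counting ECH generators}

\subsection{Reeb orbits and their grading}

Fix a perfect Morse function $f$ on $\Sigma$. Write $e_+$, $e_-$ and $h_1,\dots,h_{2g}$ for the fibers over its maximum, minimum and saddles, and put $\lambda_\varepsilon=(1+\varepsilon\pi^*f)\lambda$. Given $L$, the following holds for all small $\varepsilon>0$ \cite[Lemmas 3.1 and 3.9]{NW}. The Reeb orbits of action less than $L$ are covers of these fibers. In the trivialization $\tau$ of $\xi=\pi^*T\Sigma$ pulled back from the base, $e_+$ is elliptic with small positive rotation, $e_-$ is elliptic with small negative rotation, and the $h_i$ are positive hyperbolic. Each such cover has Conley--Zehnder index one less than the Morse index of its critical point. We make $\lambda_\varepsilon$ nondegenerate by a further $C^\infty$-small perturbation that keeps these orbits, and we do not change the notation.

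The generators of class $\Gamma$ formed from these orbits are
\begin{equation}\label{eq:gen}
\alpha=e_+^{m_+}h_{i_1}\cdots h_{i_j}e_-^{m_-},\qquad i_1<\dots<i_j,\qquad m_++j+m_-=N_d\text{ for some }d\ge0.
\end{equation}
We call $d$ the \textbf{level} of $\alpha$, and we write $\mu(\alpha)=2m_++j$ for its total Morse index. The action of $\alpha$ is $2N_d(1+O(\varepsilon))$. Put $L_d=2N_d+1$. For fixed $d$ and small $\varepsilon$, the complex $\ECC^{L_d}(Y,\lambda_\varepsilon,\Gamma)$ is therefore spanned by the generators of level at most $d$.

Let $X_-$ be the disk bundle bounded by $Y$, with its standard structure as a strong symplectic filling. Its zero section $\Sigma_-$ has square $-n$. Let $\psi_m:\HH\to\F$ be the map of \ref{S1} for the class $B_m\in H_2(X_-,Y)\cong\Z$ with $B_m\cdot\Sigma_-=N_m$. We give $\HH$ the $\Z$-grading that \ref{S2} associates with $B_0$.

\begin{lemma}\label{lem:gr}
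A generator $\alpha$ of level $d$ has degree
\[
\gr(\alpha)=\mu(\alpha)+2(r_0+\dots+r_{d-1}).
\]
The map $\psi_0$ is supported in degree $0$, and $\psi_1$ is supported in degree $2r_0$.
\end{lemma}

\begin{proof}
We repeat the index computation of \cite{C1}. Let $Z_\alpha$ be the sum of the disk fibers bounded by $\alpha$. A disk fiber has $c_\tau=1$ and $Q_\tau=0$, and distinct fibers are disjoint. Hence $I(Z_\alpha)=N_d+m_+-m_-=\mu(\alpha)$. The class $Z_m=Z_\alpha+(d-m)\Sigma_-$ represents $B_m$, and
\[
I(Z_m)-I(Z_{m+1})=2Z_{m+1}\cdot\Sigma_-+c_1(\Sigma_-)+\Sigma_-^2=2N_{m+1}+(2-2g-n)-n=2r_m .
\]
All the assertions now follow from \ref{S2}.
\end{proof}

\subsection{An upper bound}

\begin{lemma}\label{lem:count}
The series $G(t)=\sum_\alpha t^{\gr(\alpha)}$, summed over all monomials \eqref{eq:gen}, is
\[
G(t)=\begin{cases}P(t)&\text{if }\Gamma>2g-2,\\ 1+t^{2-2g}P(t)&\text{if }\Gamma=0.\end{cases}
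\]
For every $i$, the dimension of $\HH_i$ is at most the coefficient of $t^i$ in $G(t)$.
\end{lemma}

\begin{proof}
Suppose that $N_d\ge2g-1$. For each $j\le2g$ there are $N_d-j+1\ge0$ choices of $m_+$. So the binomial theorem gives
\begin{equation}\label{eq:level}
\sum_{\alpha\text{ of level }d}t^{\mu(\alpha)}
=\sum_{j=0}^{2g}\binom{2g}{j}t^j\,\frac{1-t^{2(N_d-j+1)}}{1-t^2}
=(1-t^{2r_d})P(t).
\end{equation}
After multiplication by $t^{2(r_0+\dots+r_{d-1})}$, the sum over $d$ telescopes. If $\Gamma>2g-2$, then \eqref{eq:hyp} allows us to sum from $d=0$, and we get $P(t)$. If $\Gamma=0$, we sum from $d=1$ and get $t^{2r_0}P(t)=t^{2-2g}P(t)$. In this case level $0$ consists of the empty set, which contributes $1$.

A finite-dimensional subspace of $\HH_i$ comes from filtered ECH of some fixed nondegenerate form. By \ref{E2}, there is a $D$ such that it lies in the image of $\ECH^{L_D}(Y,\lambda_\varepsilon,\Gamma)$ for all small $\varepsilon$. So its dimension is at most the number of monomials \eqref{eq:gen} of degree $i$.
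\end{proof}

\section{Seiberg--Witten invariants of ruled surfaces}

Glue $X_-$ to the disk bundle $X_+$ of Euler number $n$. The result is a ruled surface $X\to\Sigma$ with fiber $F$ and disjoint sections $\Sigma_\pm\subset X_\pm$ of square $\pm n$. For $A\in H_2(X,\Z)$, let $\mathfrak s_A$ be the canonical spin-c structure twisted by $\PD(A)$, and put $I(A)=c_1(A)+A^2$. We write $\SW_X^+$ for the invariant in Taubes' chamber. The wall-crossing formula gives the following.

\begin{theorem}[{Li--Liu \cite{LL}, Okonek--Teleman \cite[Corollary 4.7]{OT}}]\label{thm:wall}
Let $A\cdot F\ge0$ and $x\in\Lambda^jH_1(\Sigma,\Z)$. If $2i+j\ne I(A)$, then $\SW^+_X(\mathfrak s_A,u^ix)=0$. Otherwise it is the coefficient of $a_1b_1\cdots a_gb_g$ in
\[
x\prod_{l=1}^g\bigl(1+(A\cdot F+1)\,a_lb_l\bigr).
\]
\end{theorem}

Other sign conventions change this formula only by an overall sign and by exchanging every $a_l$ with $b_l$. Neither change affects what follows.

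Define central units of $\LL$ by $R_d=u^{r_d}\prod_{l}(1-u^{-1}a_lb_l)$. Since $(a_lb_l)^2=0$, we have
\begin{equation}\label{eq:prod}
(R_m\cdots R_d)^{\pm1}=u^{\pm(r_m+\dots+r_d)}\prod_{l=1}^g\bigl(1\mp(d-m+1)\,u^{-1}a_lb_l\bigr).
\end{equation}
For $m=0,1$, the map $\psi_m$ is supported in one degree, and $\LL/\A$ is the graded dual of $\A$. So there is a unique map
\[
\Psi_m:\HH\to\LL/\A\qquad\text{with}\qquad \Res\bigl(a\Psi_m(\sigma)\bigr)=\psi_m(a\sigma)\quad\text{for all }a\in\A .
\]
It is $\A$-linear and homogeneous.

\begin{lemma}\label{lem:onto}
There are classes $\phi_d\in\HH$, $d\ge1$, such that
\[
\Psi_m(\phi_d)=\pm(R_m\cdots R_d)^{-1}\qquad(m=0,1).
\]
The maps $\Psi_0$ and $\Psi_1$ are surjective.
\end{lemma}

\begin{proof}
The class $A_{d,m}=N_mF+(d-m)\Sigma_+$ is the only one that has intersection number $N_d$ with $\Sigma_+$ and $N_m$ with $\Sigma_-$. Its restriction to $X_-$ is $B_m$, and its restriction to $X_+$ depends only on $d$. Let $\phi_d$ be the corresponding class of \ref{S1}, for Taubes' chamber. Then $\psi_m(a\phi_d)=\pm\SW_X^+(\mathfrak s_{A_{d,m}},a)$.

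We have $I(A_{m,m})=2N_m$ and $I(A_{d,m})-I(A_{d-1,m})=2N_{d-1}+(2-2g+n)+n=2r_d$. Thus
\[
I(A_{d,m})=2(r_m+\dots+r_d)+2g-2,\qquad A_{d,m}\cdot F=d-m .
\]
In view of \eqref{eq:prod}, Theorem \ref{thm:wall} says precisely that
\[
\SW_X^+(\mathfrak s_{A_{d,m}},a)=\Res\bigl(a\,(R_m\cdots R_d)^{-1}\bigr).
\]
This proves the formula. Multiplying it by $\prod_l\bigl(u-(d-m+1)a_lb_l\bigr)\in\A$, we see that the image of $\Psi_m$ contains $u^{g-(r_m+\dots+r_d)}$. These exponents tend to $-\infty$ as $d$ grows, so the image is all of $\LL/\A$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{lem:model}
If $\Gamma>2g-2$, then $\HH\cong\LL/\A$ as $\A$-modules. If $\Gamma=0$, then $\HH\cong\LL/\mm$ as graded $\A$-modules.
\end{lemma}

\begin{proof}
Suppose that $\Gamma>2g-2$. By Lemmas \ref{lem:gr} and \ref{lem:onto}, $\Psi_0$ maps $\HH_i$ onto $(\LL/\A)_{i+2-2g}$. The dimension of the latter is the coefficient of $t^i$ in $P(t)$. By Lemma \ref{lem:count}, $\Psi_0$ is an isomorphism.

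Now suppose that $\Gamma=0$. Then $2r_0=2-2g$, so the surjection $\Psi_1$ preserves degrees. By Lemma \ref{lem:count}, the submodule $\ker\Psi_1$ lies in degree $0$ and has dimension at most one. In particular, $\mm$ annihilates it.

For $k\ge1$, let $\sigma_k\in\HH_{2k}$ be the unique class with $\Psi_1(\sigma_k)=u^{-k}$. Uniqueness gives $U\sigma_{k+1}=\sigma_k$. So $\Phi(au^{-k})=a\sigma_k$ defines a graded $\A$-linear map $\Phi:\LL\to\HH$, and $\Psi_1\Phi$ is the projection onto $\LL/\A$. Hence $\Phi(1)\in\ker\Psi_1$ and $\Phi(\mm)=0$.

We claim that $\Phi(1)\neq0$. By Lemma \ref{lem:onto}, $\phi_1$ equals $\pm\Phi(R_1^{-1})$ modulo $\ker\Psi_1$. By \eqref{eq:hyp}, the element $R_1=u^{n-2g+1}\prod_l(u-a_lb_l)$ belongs to $\mm$. So $R_1\phi_1=\pm\Phi(1)$. Lemma \ref{lem:onto} with $m=0$ gives
\[
\psi_0(R_1\phi_1)=\pm\Res(R_0^{-1})=\pm\Res\Bigl(u^{g-1}\prod_{l=1}^g(1+u^{-1}a_lb_l)\Bigr)=\pm1,
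\]
which proves the claim. Thus $\Phi$ induces isomorphisms $\A/\mm\to\ker\Psi_1$ and $\LL/\A\to\HH/\ker\Psi_1$, and therefore an isomorphism $\LL/\mm\to\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
As an $\F[u]$-module, each of $\LL/\A$ and $\LL/\mm$ is a direct sum indexed by the $2^{2g}$ monomials of $\Lambda^*H_1(\Sigma,\F)$. Every summand is $\F[u^{\pm1}]/\F[u]$ or $\F[u^{\pm1}]/u\F[u]$, and both are isomorphic to $\mathcal T^+$.
\end{proof}

\section{Computing the ECH spectrum}

In this section $\Gamma=0$, so that $r_1+\dots+r_d=K_d$. We fix $D\ge1$, take $\varepsilon$ sufficiently small in terms of $D$, and consider only levels $d\le D$.

\begin{lemma}\label{lem:inj}
The differential of $\ECC^{L_d}(Y,\lambda_\varepsilon,0)$ vanishes, and this complex maps injectively to $\HH$.
\end{lemma}

\begin{proof}
Let $i_0$ bound the degrees of the generators of level at most $D$. As in Lemma \ref{lem:count}, there is a $D'\ge D$ such that, for small $\varepsilon$, the image of $\ECH^{L_{D'}}(Y,\lambda_\varepsilon,0)$ contains $\HH_i$ for all $i\le i_0$. By Lemma \ref{lem:model}, the Poincar\'e series of $\HH$ equals $G(t)$. So $\ECC^{L_{D'}}$ has at most $\dim\HH_i$ generators of degree $i$. For $i\le i_0$, these generators must therefore be cycles that represent a basis of $\HH_i$.
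\end{proof}

Let $V_d\subset\HH$ be the image of this complex. It is a graded $\A$-submodule, and $V_0=\F[\emptyset]$. Let $W$ be the vector space with basis $h_1,\dots,h_{2g}$. We identify $V_d/V_{d-1}$ with the span of the monomials with $N_d$ factors in $\F[e_+,e_-]\otimes\Lambda^*W$. On this algebra, let $x$ be multiplication by $e_-$. Let $y$ be division by $e_+$, taken to be zero on monomials that do not contain $e_+$.

\begin{lemma}\label{lem:local}
For a suitable generic $J$, there are a sign $c$ and isomorphisms $p:H_1(\Sigma,\F)\to W$ and $q:H_1(\Sigma,\F)\to W^*$ such that, on $V_d/V_{d-1}$ for every $1\le d\le D$,
\[
Uv=c\,xy\,v,\qquad \gamma\cdot v=y\bigl(p(\gamma)\wedge v\bigr)+x\bigl(\iota_{q(\gamma)}v\bigr).
\]
\end{lemma}

\begin{proof}
Consider a counted current between two generators of the same level. Its nontrivial component $C$, as in \ref{E3}, runs from an orbit set $\alpha$ to an orbit set $\beta$ of the same total multiplicity $M\ge1$. By Stokes' theorem $\int_Cd\lambda=0$. So the projection of $C$ to $\Sigma$ has degree zero, and $c_\tau(C)=0$. The Fredholm index formula then reads
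\[
\ind(C)=2g(C)-2+\sum_{\text{positive ends}}\mu+\sum_{\text{negative ends}}(2-\mu),
\]
where $\mu$ is the Morse index of the critical point under the end. Positive ends at $e_-$ and negative ends at $e_+$ contribute zero. All other ends have multiplicity one, by the partition conditions. So we may count every end with its multiplicity, and we obtain
\[
\ind(C)=2g(C)-2+2M+\mu(\alpha)-\mu(\beta).
\]
But $\ind(C)=\mu(\alpha)-\mu(\beta)$, by \ref{E3} and Lemma \ref{lem:gr}. Hence $M=1$ and $g(C)=0$, so $C$ is a cylinder between simple fibers. Conversely, by Lemma \ref{lem:gr}, adding trivial cylinders to such a cylinder does not change its ECH index.

The cylinders of index two run from $e_+$ to $e_-$. Those of index one run from $e_+$ to some $h_i$, or from some $h_i$ to $e_-$. With the sign rule in \ref{E3}, this gives the stated formulas, where $c$, $p$ and $q$ are counts of these cylinders and do not depend on $d$.

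It remains to evaluate the counts. Choose a complex structure on $\Sigma$ for which the gradient flow of $f$ is Morse--Smale, and lift it to an $S^1$-invariant $J$. The cylinders between simple fibers are then regular. Modulo translation they correspond bijectively to the flow lines $\ell$ of $f$, and the cylinder of $\ell$ projects onto $\pi^{-1}(\ell)$ \cite[Section 4]{NW}. For action reasons these cylinders can break only into cylinders of the same kind. So the counts persist under the small perturbation that makes $\lambda_\varepsilon$ nondegenerate and $J$ generic.

Exactly one flow line passes through a generic point, so $c=\pm1$. The two flow lines from the maximum to the $i$-th saddle form a loop $\ell_i$. The signs of their cylinders cancel in $\F$, because the differential of $e_+^n$ vanishes. Hence the coefficient of $h_i$ in $p(\gamma)$ is the intersection number $\pm\gamma\cdot\ell_i$. The loops $\ell_i$ form a basis of $H_1(\Sigma,\Z)$, so $p$ is an isomorphism. The same argument, applied to the flow lines from the saddles to the minimum, shows that $q$ is an isomorphism.
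\end{proof}

\begin{lemma}\label{lem:rel}
There is a basis $a_1',b_1',\dots,a_g',b_g'$ of $H_1(\Sigma,\F)$ such that, for $1\le d\le D$, the module $V_d/V_{d-1}$ is annihilated by
\[
R_d'=u^{N_d-2g+1}\prod_{l=1}^g(u-a_l'b_l').
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, $\gamma^2$ acts as $\langle q(\gamma),p(\gamma)\rangle\,xy$. Since $\gamma^2=0$, the nondegenerate form $c\,\langle q(\cdot),p(\cdot)\rangle$ is alternating. Let $a'_l,b'_l$ be a symplectic basis for it.

The element $e_+^{N_d}$ generates $V_d/V_{d-1}$ over $\A$. Indeed, powers of $U$ produce the monomials without hyperbolic factors. The remaining ones follow by induction, because $\gamma$ replaces one factor $e_+$ by $p(\gamma)$, up to terms with fewer hyperbolic factors. Since $R'_d$ is central, it suffices to show that $R_d'e_+^{N_d}=0$.

If $v$ is annihilated by contraction with $q(a_l')$ and with $q(b_l')$, then Lemma \ref{lem:local} gives
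\[
(u-a_l'b_l')\,v=-y^2\bigl(p(a_l')\wedge p(b_l')\wedge v\bigr).
\]
Starting from $v=e_+^{N_d}$, we may apply this for $l=1,\dots,g$ in turn, which produces the factor $y^{2g}$. The power $U^{N_d-2g+1}$ raises this to $y^{N_d+1}$, and $y^{N_d+1}e_+^{N_d}=0$.
\end{proof}

Put $S_0=1$ and, as in \eqref{eq:prod},
\begin{equation}\label{eq:S}
S_d=R_1'\cdots R_d'=u^{K_d-g}\prod_{l=1}^g(u-d\,a_l'b_l').
\end{equation}

\begin{lemma}\label{lem:filt}
The isomorphism $\HH\cong\LL/\mm$ can be chosen so that $[\emptyset]=1$. Then $V_d=S_d^{-1}\A/\mm$ for $0\le d\le D$.
\end{lemma}

\begin{proof}
Let $w\in\LL$ be the element of degree $0$ that represents $[\emptyset]$. It is nonzero by Lemma \ref{lem:inj}, and $\mm w\subset\mm$ because $\mm[\emptyset]=0$. From $uw\in\A$ we get $w=s+u^{-1}\eta$, with $s\in\F$ and $\eta\in\Lambda^2H_1(\Sigma,\F)$. From $\gamma w\in\A$ we get $\gamma\eta=0$ for all $\gamma\in H_1(\Sigma,\F)$.

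Suppose that $s=0$. Then $\eta\neq0$, which forces $g=1$. In the model $\LL/\mm$ we then have $H_1(\Sigma,\F)\cdot\HH_1=\F u^{-1}\eta=V_0$. This contradicts Lemma \ref{lem:local}, by which some $\gamma$ takes $h_1e_-^{n-1}\in\HH_1$ to $e_-^n$ modulo $V_0$. So $s\ne0$, and $w$ is a central unit of $\LL$. As $\mm$ is finite-dimensional in each degree, $\mm w=\mm$. Division by $w$ is therefore an automorphism of $\LL/\mm$, and it takes $[\emptyset]$ to $1$.

Now $\HH/V_0=\LL/\A$. By Lemma \ref{lem:rel}, $V_d/V_0$ lies in the kernel $S_d^{-1}\A/\A$ of $S_d$ on $\LL/\A$. For $d\ge1$, the unit $S_d$ of $\LL$ acts surjectively on $\LL/\A$ with degree $-2K_d$. So its kernel has Poincar\'e series $(1-t^{2K_d})\,t^{2-2g}P(t)$. By Lemma \ref{lem:gr} and \eqref{eq:level}, this is also the Poincar\'e series of $V_d/V_0$. Hence the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
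Fix $k\ge1$, and take $D$ to be the least positive integer with $k\le\kappa_D$. The ideal $\mm$ lies in negative degrees, so $u^{-k}$ is the only class of degree $2k$ in $\LL/\mm$ that $U^k$ sends to $1$. By Lemmas \ref{lem:inj} and \ref{lem:filt}, for $d\le D$,
\[
[\emptyset]\in U^k\ECH^{L_d}(Y,\lambda_\varepsilon,0)
\iff u^{-k}\in V_d
\iff u^{-k}S_d\in\A .
\]
This fails for $d=0$. For $d\ge1$, consider the product over $l$ in \eqref{eq:S}. If $d=0$ in $\F$, it equals $u^g$. Otherwise it is not divisible by $u$, because it contains the term $(-d)^ga_1'b_1'\cdots a_g'b_g'$. So the largest power of $u$ that divides $S_d$ in $\A$ is $u^{\kappa_d}$.

Thus $D$ is the first level at which $[\emptyset]$ lies in the image of $U^k$. The generators of this level have action $2Dn(1+O(\varepsilon))$, so $c_k(Y,\lambda_\varepsilon)=2Dn(1+O(\varepsilon))$. Letting $\varepsilon\to0$ gives $c_k(Y,\lambda)=2D|e|$.
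\end{proof}

\end{document}
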